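\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,url}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{mainthm*}{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{lem*}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ord}{\mathrm{Ord}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\ZF}{\mathsf{ZF}}
\newcommand{\ZFC}{\mathsf{ZFC}}
\newcommand{\AD}{\mathsf{AD}}
\newcommand{\DC}{\mathsf{DC}}
\newcommand{\CL}{\mathsf{CL}}
\newcommand{\ADR}{\mathsf{AD}_{\bbR}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\restrict}{\mathord{\restriction}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\Ult}{Ult}
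\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\p}{p}

\begin{document}

\title[Determinacy from universal Baireness]
{Determinacy from universal Baireness and the Coding Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove in $\ZF$ that if every set of reals is universally Baire, then $\ADR$ is equivalent to a weak form of Moschovakis's Coding Lemma. Over $\ZF+\DC$, we show that $\ADR$ is equivalent to the conjunction of this form of the Coding Lemma, the $\bbR$-supercompactness of $\omega_1$, and the statement that every set of reals is Suslin. The proofs use no fine structure and no smallness assumption. They rest on a new determinacy theorem, in which the agreement demanded of the embeddings of a Woodin cardinal is required to hold only up to a second elementary embedding. This theorem also gives the determinacy of all universally Baire sets from an $\omega_1$-strongly compact cardinal, extending a result announced by Woodin for strongly compact cardinals.
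\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

Larson, Sargsyan and Wilson \cite{LSW} constructed a model of $\ZF+\ADR$ in which all sets of reals are universally Baire, and M\"uller \cite{Mul} showed that their hypothesis, a limit of Woodin cardinals and of strong cardinals, is optimal. In their construction the Woodin cardinals are responsible for determinacy and the strong cardinals for universal Baireness. One would like to know how much of the first conclusion is already contained in the second. The usual way to prove that a universally Baire set is determined is to find a Woodin cardinal in a model which contains trees for the set. When no such cardinal is given, it has to be built by a core model induction, and that method reaches only the sets which are captured by fine structural mice. In this paper we give an argument which applies to all universally Baire sets at once. It shows that the only thing one has to add to universal Baireness is a statement about the sizes of power sets.

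We write $\bbR$ for $\omega^\omega$, and $\Theta$ for the least nonzero ordinal which is not a surjective image of $\bbR$. The statement in question is the following.
\begin{itemize}
\item[$(\CL)$] If $\pi$ is a surjection from $\bbR$ onto an ordinal $\gamma$, then some surjection from $\bbR$ onto $\wp(\gamma)$ is ordinal definable from $\pi$.
\end{itemize}
Under $\AD$, the Coding Lemma of Moschovakis says that for each $Y\subseteq\gamma$ the set $\pi^{-1}[Y]$ is $\boldsymbol{\Sigma}^1_1$ relative to the prewellordering induced by $\pi$ (see Section 7D of \cite{Mos} or Section 3 of \cite{KoeWoo}). A universal set for this pointclass gives the surjection required by $\CL$. The next theorem, a consequence of the main theorem in Section \ref{sec-main}, is a converse.

\begin{thm}\label{thm-uB}
Assume $\ZF$ and that every set of reals is universally Baire. Then $\ADR$ holds if and only if $\CL$ holds.
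\end{thm}

So the theory studied in \cite{LSW} and \cite{Mul} has an axiomatization which mentions no games. By a theorem of Guo \cite{Guo}, universal Baireness may be read here in its original topological sense. We also obtain a characterization of $\ADR$ itself by three of its classical consequences.

\begin{thm}\label{thm-ADR}
Assume $\ZF+\DC$. Then $\ADR$ holds if and only if every set of reals is Suslin, there is a normal fine measure on $\wp_{\omega_1}(\bbR)$, and $\CL$ holds.
\end{thm}

Both theorems come from a weakening of Woodinness. A cardinal $\theta$ is Woodin if for each $X\subseteq V_\theta$ there is a $\delta<\theta$ such that each structure $(V_\eta,X\cap V_\eta)$ with $\eta<\theta$ is an initial segment of the image of $(V_\delta,X\cap V_\delta)$ under a suitable embedding $j$. We ask only that it admit an elementary embedding $k$ into such an initial segment, and we say that $\theta$ is \emph{quasi-Woodin}. The weaker property can be obtained by taking an ultraproduct with respect to a fine measure. Most of the paper is spent showing that it still implies determinacy (Theorem \ref{thm-det}). This has a consequence under the Axiom of Choice as well.

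\begin{thm}\label{thm-compact}
Assume $\ZFC$. If there is an $\omega_1$-strongly compact cardinal, then every universally Baire set of reals is determined.
\end{thm}

Section \ref{sec-trees} collects facts about trees and measures. Section \ref{sec-quasi} introduces quasi-Woodin cardinals and derives Theorem \ref{thm-compact} from Theorem \ref{thm-det}. The main theorem is stated in Section \ref{sec-main} and is proved there from Theorem \ref{thm-det} and a lemma on $\HOD$, whose proof occupies Section \ref{sec-HOD}. Section \ref{sec-systems} develops a substitute for iteration trees, and Section \ref{sec-game} uses it to prove Theorem \ref{thm-det}.

\begin{rem}
We have not been able to decide whether the universal Baireness of all sets of reals implies $\CL$, and hence $\AD$, outright. Remark \ref{rem-left} isolates what remains to be shown.
\end{rem}

\begin{rem}
For strongly compact cardinals, Theorem \ref{thm-compact} was announced by Woodin \cite{Woo}. According to his abstract, the proof first establishes scale and closure properties of the universally Baire sets. We have not seen that proof, and ours uses no such properties. Without the Axiom of Choice, the closest earlier results that we know are the following. Kechris, Kleinberg, Moschovakis and Woodin \cite{KKMW} derived the determinacy of Suslin sets from strong partition cardinals. Trang and Wilson \cite{TraWil} used the core model induction to obtain inner models of $\AD$ and of $\ADR$ from fragments of the strong compactness of $\omega_1$. Ikegami and Trang \cite{IkeTra} showed that Suslin, co-Suslin sets are determined if $\omega_1$ is supercompact and the fine structural hypothesis of Hod Pair Capturing holds.
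\end{rem}

\begin{rem}
For Woodin cardinals, Theorem \ref{thm-det} is due to Neeman, and the game in Section \ref{sec-game} is modeled on his (see \cite{Nee}). The use of types and of a pair of indiscernible levels goes back to Martin and Steel \cite{MS89}, as does the method of realizing countable models in an $\in$-decreasing sequence of larger ones \cite{MS89,MS94}. What is new in Sections \ref{sec-systems} and \ref{sec-game} is that the argument can be made to tolerate the second embedding, with no condition on critical points. The approximation of definable objects on countable sets of reals in Section \ref{sec-HOD} resembles that of Kechris and Woodin \cite{KecWoo}. The conclusion of that section should be compared with Woodin's theorem that $\Theta$ is Woodin in the $\HOD$ of $L(\bbR)$, whose proof uses determinacy (see \cite{KoeWoo}).
\end{rem}

\section{Trees and measures}\label{sec-trees}

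We work in $\ZF$ in this section. For a tree $T$ on $\omega\times\Ord$, the projection $\p[T]$ is the set of reals $x$ such that $(x,f)$ is a branch of $T$ for some $f$. A set of reals is \emph{Suslin} if it has this form. We regard each real $y$ as coding a sequence $\langle (y)_n:n<\omega\rangle$ of reals.

Suppose that $\langle T_n:n<\omega\rangle$ is a sequence of trees on $\omega\times\Ord$ and that $\varphi$ is an arithmetic formula with real parameters. The statement
\[ \exists y\,\big(\varphi(y)\wedge\forall n\ (y)_n\in\p[T_n]\big) \]
is equivalent to the illfoundedness of a tree on a wellorderable set. It is therefore absolute between $V$, its generic extensions, and its inner models containing the parameters. We call this \emph{tree absoluteness}.

If every set of reals is Suslin, then leftmost branches uniformize every relation on $\bbR$, and so $\DC_\bbR$ holds. By keeping only the ordinals which occur on leftmost branches, one sees that each Suslin set is the projection of a tree on $\omega\times\gamma$ for some $\gamma<\Theta$.

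\begin{defn}[\cite{FMW,LSW}]
Let $\mathbb{P}$ be a poset. Trees $T$ and $\tilde T$ on $\omega\times\Ord$ are \emph{$\mathbb{P}$-absolutely complementing} if $\mathbb{P}$ forces that their projections partition the reals. In this case the set $A=\p[T]$ is \emph{$\mathbb{P}$-Baire}, and for generic $G\subseteq\mathbb{P}$ we write $A^{V[G]}$ for $\p[T]^{V[G]}$. A set is \emph{universally Baire} if it is $\mathbb{P}$-Baire for all $\mathbb{P}$.
\end{defn}

By tree absoluteness, $A^{V[G]}$ does not depend on the choice of trees, and being $\mathbb{P}$-absolutely complementing passes to inner models containing $\mathbb{P}$ and the trees. We take $\Col(\omega,Z)$ to be $Z^{<\omega}$ ordered by extension. If $Z$ maps onto $Z'$, then $\Col(\omega,Z)$-absolutely complementing trees are $\Col(\omega,Z')$-absolutely complementing.

A \emph{measure} is a countably complete ultrafilter. A measure on $\wp_\kappa(Z)$ is \emph{fine} if each element of $Z$ belongs to almost every $\sigma$. It is \emph{normal} if, whenever almost every $\sigma$ has an element $r$ with a property $\Phi(\sigma,r)$, there is a single $r$ such that $\Phi(\sigma,r)$ holds for almost every $\sigma$. The same then holds for finite sequences from $\sigma$. The three lemmas below are proved by standard arguments.

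\begin{lem}\label{lem-no-sequence}
If there is a fine measure on $\wp_{\omega_1}(\bbR)$, then every wellorderable set of reals is countable.
\end{lem}

\begin{proof}
Given an uncountable wellordered set of reals, send $\sigma$ to the first member of the set which is not in $\sigma$. By countable completeness this function is constant almost everywhere, contrary to fineness.
\end{proof}

\begin{lem}\label{lem-measure}
If every set of reals is $\Col(\omega,\bbR)$-Baire, then there is an ordinal definable fine measure on $\wp_{\omega_1}(\bbR)$.
\end{lem}

\begin{proof}
For a real $z$ let $\sigma_z=\{(z)_n:n<\omega\}$, and for $Y\subseteq\wp_{\omega_1}(\bbR)$ let $A_Y=\{z:\sigma_z\in Y\}$. For generic $G\subseteq\Col(\omega,\bbR)$ let $z_G$ code the generic enumeration of $\bbR^V$. Put $Y$ in $\cU$ if it is forced that $z_G\in A_Y^{V[G]}$.

There are no $z\in A_Y$ and $z'\notin A_Y$ with $\sigma_z=\sigma_{z'}$, and by tree absoluteness the same is true of $A_Y^{V[G]}$. A finite modification of $G$ can be made to contain any given condition, and it changes neither $V[G]$ nor $\sigma_{z_G}$. So exactly one of $Y$ and its complement is in $\cU$.

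To see that $\cU$ is a measure, it is now enough to show that any sequence $\langle Y_n:n<\omega\rangle$ from $\cU$ has nonempty intersection. From absolutely complementing trees for the single set $\{n^\frown z:z\in A_{Y_n}\}$ we obtain a sequence of trees $T_n$ with $\p[T_n]=A_{Y_n}$ and $z_G\in\bigcap_n\p[T_n]^{V[G]}$. By tree absoluteness, $\bigcap_nA_{Y_n}\neq\emptyset$.

Finally, let $r\in\bbR$ and $Y=\{\sigma:r\notin\sigma\}$. No $z\in A_Y$ has $r\in\sigma_z$, and this persists to $V[G]$. Hence $Y\notin\cU$.
\end{proof}

The last lemma is needed only for Theorem \ref{thm-ADR}.

\begin{lem}\label{lem-stretch}
Assume $\DC$ and that there is a normal fine measure on $\wp_{\omega_1}(\bbR)$. If $A$ and $\bbR\setminus A$ are Suslin, then $A$ is $\Col(\omega,\bbR)$-Baire.
\end{lem}

\begin{proof}
Let $T_0$ and $T_1$ project to $A$ and its complement, and let $T_0^*$ and $T_1^*$ be their ultrapowers. By $\DC$ and countable completeness these are trees on $\omega\times\Ord$ with the same projections as $T_0$ and $T_1$. Their projections remain disjoint in every generic extension.

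Let $\dot x$ be a $\Col(\omega,\bbR)$-name for a real. For a condition $q$, let $s_q$ be the longest sequence of length at most $|q|$ which $q$ forces to be an initial segment of $\dot x$. By normality, for almost every $\sigma$ the restriction of $q\mapsto s_q$ to $\sigma^{<\omega}$ defines a $\Col(\omega,\sigma)$-name $\dot x_\sigma$ for a real. Let $W_\sigma$ be the least inner model of $\ZF$ having $T_0$, $T_1$, $\sigma$ and $\dot x_\sigma$ as elements. It is contained in $L[T_0,T_1,z]$ for a real $z$ coding $\sigma$ and $\dot x_\sigma$, so by Lemma \ref{lem-no-sequence} every condition of $\Col(\omega,\sigma)$ belongs to a $W_\sigma$-generic filter in $V$. Thus it is forced over $W_\sigma$ that $\dot x_\sigma\in\p[T_0]\cup\p[T_1]$.

Let $D_n$ be the set of conditions $q$ with $|s_q|\geq n$ such that, for some $e<2$ and almost every $\sigma$, the condition $q$ forces over $W_\sigma$ that $\dot x_\sigma\in\p[T_e]$ and decides the first $n$ values $t_\sigma(q,n)$ of the leftmost branch witnessing this. By normality $D_n$ is dense. If $G$ is generic and $q_n$ is the shortest member of $G\cap D_n$, then all the $q_n$ have the same $e$, and the sequences $[\sigma\mapsto t_\sigma(q_n,n)]$ cohere and witness that $\dot x^G\in\p[T_e^*]$.
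\end{proof}

\section{Quasi-Woodin cardinals}\label{sec-quasi}

We work in $\ZFC$ in this section. For a set or class $X$ we write $X_\alpha$ for $X\cap V_\alpha$. A \emph{beth fixed point} is an uncountable cardinal $\eta$ with $|V_\eta|=\eta$.

\begin{defn}\label{defn-quasi}
Let $\eta$ be a beth fixed point and let $\delta<\eta$.
\begin{itemize}
\item A \emph{$(\delta,\eta)$-pair} is a pair of elementary embeddings
\[ j\colon V_\eta\to M\quad\text{and}\quad k\colon V_\eta\to M_{\eta^*}, \]
where $M$ is a transitive set and $\eta^*<j(\delta)$.
\item The pair \emph{reflects} a set $X$ if $k(b)\in j(X_\delta)$ for every $b\in X_\eta$.
\end{itemize}
A limit $\theta$ of beth fixed points is \emph{quasi-Woodin} if for every $X\subseteq V_\theta$ there is a $\delta<\theta$ such that, for every beth fixed point $\eta$ with $\delta<\eta<\theta$, some $(\delta,\eta)$-pair reflects $X$.
\end{defn}

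A $(\delta,\eta)$-pair reflecting $X$ is also a $(\delta',\eta)$-pair reflecting $X$ whenever $\delta\le\delta'<\eta$. Woodin cardinals are quasi-Woodin, with $k$ the identity. The following theorem is proved in Section \ref{sec-game}.

\begin{thm}\label{thm-det}
Assume $\ZFC$. If $\theta$ is quasi-Woodin, then every $\Col(\omega,\theta)$-Baire set of reals is determined.
\end{thm}

A cardinal $\kappa$ is \emph{$\omega_1$-strongly compact} if there is a fine measure on $\wp_\kappa(Z)$ for every set $Z$ (see Bagaria and Magidor \cite{BagMag}). The measures are required only to be countably complete. Theorem \ref{thm-compact} follows from Theorem \ref{thm-det} and the next lemma, which also shows that a bounded amount of compactness is enough.

\begin{lem}\label{lem-compact}
Let $\kappa$ be an infinite cardinal and let $\theta$ be a limit of beth fixed points with cofinality greater than $2^\kappa$. If there is a fine measure on $\wp_\kappa(V_\eta)$ for every $\eta<\theta$, then $\theta$ is quasi-Woodin.
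\end{lem}

\begin{proof}
Fix $X\subseteq V_\theta$. The $\kappa$-sequences from the structures $(V_\alpha,\in,X_\alpha)$ with $\alpha<\theta$ have at most $2^\kappa$ first-order types. So there is a $\delta<\theta$ such that each of these types is realized in such a structure with $\alpha<\delta$.

Let $\eta\in(\delta,\theta)$ be a beth fixed point. For each $\sigma\in\wp_\kappa(V_\eta)$ choose $\eta_\sigma<\delta$ and a partial elementary map $e_\sigma$ with domain $\sigma$ from $(V_\eta,\in,X_\eta)$ to $(V_{\eta_\sigma},\in,X_{\eta_\sigma})$. Let $j\colon V_\eta\to M$ be the ultrapower by a fine measure on $\wp_\kappa(V_\eta)$, formed with all functions into $V_\eta$. Put
\[ \eta^*=[\sigma\mapsto\eta_\sigma]\quad\text{and}\quad k(b)=[\sigma\mapsto e_\sigma(b)]. \]
By fineness and {\L}o\'s's theorem, $(j,k)$ is a $(\delta,\eta)$-pair reflecting $X$.
\end{proof}

\begin{rem}
Thus a quasi-Woodin cardinal can be singular. By Magidor's theorem that the least strongly compact cardinal can be the least measurable cardinal \cite{Mag}, there can be a proper class of quasi-Woodin cardinals in a universe with no Woodin cardinal.
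\end{rem}

\section{Determinacy when every set of reals is universally Baire}\label{sec-main}

We return to $\ZF$. For any set $S$, let $\OD_S$ be the class of sets definable from ordinals and the single parameter $S$, and let $\HOD_S$ be the corresponding inner model of $\ZFC$. Let $\theta_S$ be the least nonzero ordinal onto which there is no $\OD_S$ surjection from $\bbR$. Clearly $\theta_S\le\Theta$.

\begin{mainthm*}
Assume $\ZF$ and that every set of reals is $\Col(\omega,\bbR)$-Baire. Then the following are equivalent.
\begin{enumerate}
\item\label{m-ADR} $\ADR$.
\item\label{m-AD} $\AD$.
\item\label{m-CL} $\CL$.
\item\label{m-limit} For every set $S$, the ordinal $\theta_S$ is less than $\Theta$ and is a strong limit cardinal of $\HOD_S$.
\end{enumerate}
\end{mainthm*}

Besides Theorem \ref{thm-det}, the proof uses the following lemma, which is proved in the next section.

\begin{lem*}[\ref{lem-HOD}]
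Assume $\ZF+\DC_\bbR$. If there is an $\OD_S$ fine measure on $\wp_{\omega_1}(\bbR)$ and $\theta_S$ is a strong limit cardinal of $\HOD_S$, then $\theta_S$ is quasi-Woodin in $\HOD_S$.
\end{lem*}

\begin{proof}[Proof of the Main Theorem]
Every set of reals is Suslin, so uniformization and $\DC_\bbR$ hold. By Lemma \ref{lem-measure} there is an ordinal definable fine measure on $\wp_{\omega_1}(\bbR)$.

Martin and Woodin showed that $\ZF+\AD+{}$``every set of reals is Suslin'' implies $\ADR$ \cite[Theorem 13.1]{Lar}. So (\ref{m-ADR}) and (\ref{m-AD}) are equivalent. By the Coding Lemma, (\ref{m-AD}) implies (\ref{m-CL}).

Assume (\ref{m-CL}) and fix $S$. If $0<\gamma<\theta_S$, then there is an $\OD_S$ surjection from $\bbR$ onto $\wp(\gamma)$, and hence one onto $\wp(\gamma)\cap\HOD_S$. So the cardinality of $\wp(\gamma)\cap\HOD_S$ in $\HOD_S$ is less than $\theta_S$. Thus $\theta_S$ is a strong limit cardinal of $\HOD_S$.

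Suppose that $\theta_S=\Theta$. Then for each $\gamma<\Theta$, every subset of $\gamma$ is $\OD_{S,x}$ for some real $x$. Every set of reals is the projection of a tree on $\omega\times\gamma$ for some such $\gamma$, so it too is $\OD_{S,x}$ for some real $x$. By Lemma \ref{lem-no-sequence} and uniformization, there is a function $f\colon\bbR\to\bbR$ with $f(x)\notin\OD_{S,x}$ for all $x$. Taking $x$ such that $f$ is $\OD_{S,x}$ gives a contradiction. So (\ref{m-limit}) holds.

Finally, assume (\ref{m-limit}) and let $A\subseteq\bbR$. Let $S=(T,\tilde T)$ be a $\Col(\omega,\bbR)$-absolutely complementing pair with $A=\p[T]$. Since $\theta_S<\Theta$, the pair is $\Col(\omega,\theta_S)$-absolutely complementing in $V$, and hence in $\HOD_S$. By Lemma \ref{lem-HOD} and Theorem \ref{thm-det}, the game with payoff $\p[T]$ is determined in $\HOD_S$. Suppose that player I has a winning strategy $\tau$ there. Then in $\HOD_S$ no play by $\tau$ is in $\p[\tilde T]$. By tree absoluteness this is true in $V$, so $\tau$ wins the game with payoff $A$. The case of player II is symmetric. So (\ref{m-AD}) holds.
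\end{proof}

Theorem \ref{thm-uB} is immediate. For Theorem \ref{thm-ADR}, the three listed statements imply $\ADR$ by Lemma \ref{lem-stretch} and the main theorem. Conversely, $\ZF+\DC+\ADR$ implies that every set of reals is Suslin, by a theorem of Woodin (see \cite{Lar} or Section 9 of \cite{Ste}). It implies that there is a normal fine measure on $\wp_{\omega_1}(\bbR)$, by Solovay \cite{Sol}, and it implies $\CL$.

\begin{rem}\label{rem-left}
If every set of reals is universally Baire, then the trees in the last step can be chosen to be $\Col(\omega,\Theta)$-absolutely complementing, and the inequality $\theta_S<\Theta$ is not needed. So if $\AD$ fails in such a universe, there are a set $S$ and an ordinal $\gamma<\theta_S$ such that $2^{|\gamma|}\geq\theta_S$ in $\HOD_S$. We do not know how to rule this out.
\end{rem}

\section{Quasi-Woodin cardinals in $\HOD$}\label{sec-HOD}

The proof of Lemma \ref{lem-compact} used the Axiom of Choice to select the maps $e_\sigma$. Below $\theta_S$ we can select them definably, by naming the elements of each structure with reals.

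\begin{lem}\label{lem-HOD}
Assume $\ZF+\DC_\bbR$. If there is an $\OD_S$ fine measure on $\wp_{\omega_1}(\bbR)$ and $\theta_S$ is a strong limit cardinal of $\HOD_S$, then $\theta_S$ is quasi-Woodin in $\HOD_S$.
\end{lem}

\begin{proof}
Write $W=\HOD_S$ and $\theta=\theta_S$, and let $\cU$ be the measure. The word ``least'' will refer to the canonical wellordering of $\OD_S$, or of $\OD_{S,x}$ for a real $x$.

Every $\OD_S$ function $h\colon\bbR\to\theta$ is bounded. Otherwise, letting $\pi_\gamma$ be the least $\OD_S$ surjection from $\bbR$ onto $\gamma+1$, the map $(x,y)\mapsto\pi_{h(x)}(y)$ would be onto $\theta$. It follows that $\theta$ is regular in $W$, and so inaccessible in $W$. Hence for $0<\eta<\theta$ there is an $\OD_S$ surjection $\pi\colon\bbR\to W_\eta$. We call any such pair $(\eta,\pi)$ a \emph{presentation}.

Fix $X\subseteq W_\theta$ in $W$. For $\sigma\in\wp_{\omega_1}(\bbR)$, the \emph{$\sigma$-theory} of a presentation $(\eta,\pi)$ is the set
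\[ \big\{(\varphi,x_1,\dots,x_n): x_1,\dots,x_n\in\sigma,\ (W_\eta,\in,X_\eta)\models\varphi[\pi(x_1),\dots,\pi(x_n)]\big\}. \]
If $t$ is the $\sigma$-theory of some presentation, let $h(\sigma,t)$ be the first coordinate of the least such presentation. The function $h$ is $\OD_S$, and its arguments are hereditarily countable, so they are coded by reals. Therefore there is a $\delta<\theta$ greater than all values of $h$. We show that $\delta$ is as required for $X$.

Let $\eta\in(\delta,\theta)$ be a beth fixed point of $W$. Form the ultrapower of $W_\eta$ by $\cU$, using those functions from $\wp_{\omega_1}(\bbR)$ to $W_\eta$ which are $\OD_{S,x}$ for some real $x$. {\L}o\'s's theorem holds because $W_\eta$ has an $\OD_S$ wellordering.

We claim that the ultrapower of any ordinal by such functions is wellordered. Suppose that a nonempty subset $Z$ has no smallest element. For a real $x$, let $Z(x)$ consist of the members of $Z$ which have an $\OD_{S,x}$ representative. If $Z(x)$ is nonempty then it has a smallest element $z(x)$, since otherwise we could define a descending sequence of representatives, contrary to countable completeness. Let $f_x$ be the least $\OD_{S,x}$ representative of $z(x)$. For each such $x$ there is a $y$ with $z(y)<z(x)$. So $\DC_\bbR$ gives reals $x_n$ such that the functions $f_{x_n}$ are descending modulo $\cU$, which is again a contradiction.

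The ultrapower of $W_\eta$ is therefore wellfounded. Let $M$ be its transitive collapse and let $j\colon W_\eta\to M$ be the ultrapower map. By the claim, the ultrapower of an $\OD_S$ wellordering of $W_\eta$ is an $\OD_S$ wellordering of $M$. So $M$ and $j$ belong to $W$.

Fix a presentation $(\eta,\pi)$. For each $\sigma$ let $(\eta_\sigma,\pi_\sigma)$ be the least presentation with the same $\sigma$-theory as $(\eta,\pi)$. Then $\eta_\sigma<\delta$. Put
\[ \eta^*=[\sigma\mapsto\eta_\sigma]\quad\text{and}\quad k(\pi(x))=[\sigma\mapsto\pi_\sigma(x)]\quad\text{for }x\in\bbR. \]
Then $\eta^*<j(\delta)$ and $M_{\eta^*}=[\sigma\mapsto W_{\eta_\sigma}]$. By fineness, any finitely many reals belong to almost every $\sigma$. So the agreement of $\sigma$-theories shows that $k$ is a well-defined elementary embedding from $W_\eta$ to $M_{\eta^*}$, and that $k(b)\in j(X_\delta)$ for $b\in X_\eta$. As $k$ is $\OD_S$, it belongs to $W$. Thus in $W$, $(j,k)$ is a $(\delta,\eta)$-pair reflecting $X$.
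\end{proof}

\section{Systems of countable models}\label{sec-systems}

We work in $\ZFC$ for the rest of the paper. A \emph{model} is a transitive set satisfying $\ZFC$ without Power Set, formulated with Collection and the wellordering principle.

In an iteration tree, an extender taken from one model is applied to another, and the first model stays as it is. Here we take a pair $(j,k)$ from one model, apply $j$ to another, and apply $k$ to the first. We describe this operation and then prove the substitute for iterability that we need, Lemma \ref{lem-exchange}.

For transitive sets $Q$ and $D$, write $Q\le_\delta D$ if $\delta>\omega$ is a limit ordinal,
\[ Q_\delta=D_\delta\in Q\quad\text{and}\quad Q_{\delta+1}\subseteq D. \]
Suppose that $Q$ is a model, $Q\le_\delta D$, and $e\colon D\to D'$ is an elementary embedding of transitive sets, where $D$ is either a model or a rank initial segment of a model of limit height. The extender ultrapower $\Ult_\delta(Q,e)$ consists of classes $[f,b]$, where $f\in Q$ is a function with domain $Q_\delta$ and $b\in e(Q_\delta)$. By {\L}o\'s's theorem, it satisfies $\varphi([f_1,b_1],\dots,[f_n,b_n])$ exactly when
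\begin{equation}\label{eq-los}
(b_1,\dots,b_n)\in e\big(\{(c_1,\dots,c_n):Q\models\varphi(f_1(c_1),\dots,f_n(c_n))\}\big).
\end{equation}
If the ultrapower is wellfounded, we identify it with a model $Q'$. The ultrapower map $i\colon Q\to Q'$ then agrees with $e$ on $Q_{\delta+1}$, and $[f,b]=i(f)(b)$. Every member of $Q'_{e(\delta)+1}$ is a section $\{c:(b,c)\in e(F)\}$ with $F\in Q_{\delta+1}$. In particular
\begin{equation}\label{eq-agree}
Q'\le_{e(\delta)}D'.
\end{equation}

\begin{lem}\label{lem-copy}
With $Q$, $e$ and $i$ as above, let $\sigma\colon Q\to H$ be an elementary embedding into a model. Let $h$ be a $\Sigma_0$-elementary map from $D'$ into a transitive set, with $h(e(F))=\sigma(F)$ for all $F\in Q_{\delta+1}$. Then $Q'=\Ult_\delta(Q,e)$ is wellfounded, and there is an elementary $\sigma'\colon Q'\to H$ such that $\sigma'\circ i=\sigma$ and $\sigma'$ agrees with $h$ on $Q'_{e(\delta)+1}$.
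\end{lem}

\begin{proof}
Put $\sigma'([f,b])=\sigma(f)(h(b))$. For $F\in Q_{\delta+1}$, we have $b\in e(F)$ if and only if $h(b)\in\sigma(F)$. So by (\ref{eq-los}), $\sigma'$ is well defined and elementary, and $\sigma'\circ i=\sigma$. Both $\sigma'$ and $h$ send the section of $e(F)$ at $b$ to the section of $\sigma(F)$ at $h(b)$.
\end{proof}

A \emph{marked tree} is a tree $U$ of finite sequences together with a map $a\mapsto s_a$ from $U$ to $\omega^{<\omega}$. A \emph{tag} is a pair $(U,a)$ where $U$ is a marked tree and $a\in U$.

\begin{defn}
\emph{Systems} are defined by recursion. A system $\bP$ consists of a countable model $P$, called its \emph{top}, a tag $\tau\in P$, and a finite family, possibly empty, of systems $\bQ^l$ and ordinals $\delta_l$ such that the top $Q^l$ of $\bQ^l$ satisfies $Q^l\le_{\delta_l}P$. We say that $\bQ^l$ is \emph{attached at} $\delta_l$.

If $i\colon P\to P'$ is an elementary embedding into a countable model, the \emph{image} $i\bP$ is the system with top $P'$ and tag $i(\tau)$ in which $i^l\bQ^l$ is attached at $i(\delta_l)$, where $i^l\colon Q^l\to\Ult_{\delta_l}(Q^l,i)$ is the ultrapower map. The image is undefined if any ultrapower in this recursion is illfounded.
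\end{defn}

By (\ref{eq-agree}), the image is a system whenever it is defined.

\begin{defn}
Let $\bP$ be a system with top $P$, and let $\bQ$, with top $Q$, be attached to it at $\delta$. Suppose that $P$ satisfies ``$(j,k)$ is a $(\delta,\eta)$-pair,'' and let $\gamma$ be a limit ordinal with $\omega<\gamma<\eta$. Consider the ultrapower maps
\[ i_Q\colon Q\to Q^*=\Ult_\delta(Q,j)\quad\text{and}\quad i_P\colon P\to P^*=\Ult_\gamma(P,k). \]
The \emph{exchange of $\bP$ with $\bQ$ by $(j,k,\gamma)$} is obtained from $i_Q\bQ$ by attaching one more system, namely $i_P\bP$ at $k(\gamma)$. It is undefined if any ultrapower involved is illfounded.
\end{defn}

The exchange is a system. Indeed, if $M$ is the target of $j$, then (\ref{eq-agree}) gives $P^*\le_{k(\gamma)}M_{\eta^*}$ and $Q^*_{j(\delta)}=M_{j(\delta)}$. Since $\eta^*<j(\delta)$, it follows that $P^*\le_{k(\gamma)}Q^*$.

Fix a real $x$ for the rest of this section. For a tag $\tau=(U,a)$, let $|\tau|$ be the rank of $a$ in the set $\{b\in U:s_b\subseteq x\}$, with proper extensions having lower rank. This is defined only if the set contains $a$ and is wellfounded.

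A \emph{universe} is a model $\cP$ with $V_{\omega+1}\in\cP$, together with an uncountable cardinal $\mu$ of $\cP$ such that $\cP_\mu\in\cP$. We write $H^\cP$ for $H_\mu$ as computed in $\cP$. The universe \emph{has room} $\alpha$ if $\cP_{\mu+\alpha}\in\cP$.

\begin{defn}
Let $\bP$ be a system with top $P$ and tag $\tau$. A \emph{realization} of $\bP$ in a universe $\cP$ consists of
\begin{enumerate}
\item an elementary embedding $\pi\colon P\to H^\cP$, called the \emph{top map}, such that $|\pi(\tau)|$ is defined and $\cP$ has room $|\pi(\tau)|$, and
\item for each system $\bQ$ attached to $\bP$, say at $\delta$ and with top $Q$, a realization of $\bQ$ in a universe $\cQ\in\cP$ whose top map agrees with $\pi$ on $Q_{\delta+1}$.
\end{enumerate}
The realization is \emph{spare} if $\cP$ has room $|\pi(\tau)|+1$.
\end{defn}

If $P_\gamma\in P$, then $\pi(P_\gamma)=\cP_{\pi(\gamma)}$. So in (2) we have $\cQ_{\pi(\delta)}=\cP_{\pi(\delta)}$. The next lemma lists four ways of modifying a realization.

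\begin{lem}\label{lem-modify}
Suppose that a system $\bQ$ with top $Q$ has a realization in $\cQ$ with top map $\sigma$.
\begin{enumerate}
\item\label{r-internal} There is a realization with the same universes, all of whose maps belong to $\cQ$ and take the same values as before on the tags.
\item\label{r-push} If $e\colon\cQ\to\cQ'$ is an elementary embedding into a model, then $\bQ$ has a realization in $\cQ'$ with top map $e\circ\sigma$.
\item\label{r-shrink} Suppose that $\cP$ is a universe having $\cQ$ and all the maps of the realization as elements, and that $\cQ_\gamma=\cP_\gamma\in\cQ$, where $\gamma>\omega$ is a limit ordinal. Then $\bQ$ has a realization, with all maps in $\cP$, in a universe $\bar\cQ\in\cP$ such that $\cP_\gamma\in\bar\cQ$ and $\bar\cQ$ has cardinality $|\cP_\gamma|$ in $\cP$. Its top map agrees with $\sigma$ wherever $\sigma$ takes a value of rank at most $\gamma$.
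\item\label{r-image} If $i\colon Q\to Q'$ and $\sigma'\colon Q'\to H^\cQ$ are elementary, $Q'$ is a countable model and $\sigma'\circ i=\sigma$, then $i\bQ$ is defined and has a realization in $\cQ$ with top map $\sigma'$.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{r-internal}) The system is hereditarily countable in $\cQ$, since $\cQ$ contains all reals. The targets of the finitely many maps of the realization are elements of $\cQ$. In $\cQ$, form the tree of finite approximations to a family of elementary embeddings with these targets which satisfy the agreement conditions and take the given values on the tags. This tree has a branch in $V$, so it has one in $\cQ$.

(\ref{r-push}) Replace each lower universe and each distinguished cardinal by its image under $e$, and compose each map with $e$. Since $e$ is the identity on $V_{\omega+1}$, and in particular fixes $x$, all the requirements are preserved.

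(\ref{r-shrink}) In $\cP$, take an elementary substructure of $\cQ$ of cardinality $|\cP_\gamma|$ which includes $\cP_\gamma\cup\{\cP_\gamma\}$ and the ranges of all the maps, and has the lower universes and the distinguished cardinals as elements. Apply the transitive collapse to the realization, as $e$ was applied in (\ref{r-push}). The collapse fixes each member of the substructure of rank at most $\gamma$.

(\ref{r-image}) We use induction on the system. Suppose that a system with top $N$ is attached at $\delta$ and is realized with top map $\rho$. For $F\in N_{\delta+1}$ we have $\sigma'(i(F))=\sigma(F)=\rho(F)$. By Lemma \ref{lem-copy}, $N'=\Ult_\delta(N,i)$ is wellfounded, and $\rho$ factors through an elementary map on $N'$ which agrees with $\sigma'$ on $N'_{i(\delta)+1}$. Now apply the induction hypothesis to the attached system. The realized values of the tags do not change, so the requirements on room still hold.
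\end{proof}

\begin{lem}\label{lem-exchange}
If $\bP$ has a spare realization in $\cP$, then every exchange of $\bP$ is defined and has a realization in a universe which is an element of $\cP$.
\end{lem}

\begin{proof}
Consider the exchange of $\bP$ with $\bQ$ by $(j,k,\gamma)$, with notation as in its definition. By Lemma \ref{lem-modify}(\ref{r-internal}) we may assume that all maps of the given realization belong to $\cP$. Let $\pi$ be its top map, and put $(J,K)=\pi(j,k)$. This is a $(\pi(\delta),\pi(\eta))$-pair of $\cP$. Since $\pi(\eta)$ is a beth fixed point of $\cP$, the common domain of $J$ and $K$ contains every transitive set of $\cP$ which has cardinality $|\cP_\xi|$ in $\cP$ for some $\xi<\pi(\eta)$.

We first realize $i_Q\bQ$. Apply Lemma \ref{lem-modify}(\ref{r-shrink}), at $\pi(\delta)$, to the realization of $\bQ$. This gives a realization in a universe $\bar\cQ$ in the domain of $J$, with $\cP_{\pi(\delta)}\in\bar\cQ$, whose top map $\bar\sigma$ agrees with $\pi$ on $Q_{\delta+1}$. Let $\cQ^*=J(\bar\cQ)$, so that $\cQ^*\in\cP$. By Lemma \ref{lem-modify}(\ref{r-push}), $\bQ$ has a realization in $\cQ^*$ with top map $J\circ\bar\sigma$. For $F\in Q_{\delta+1}$,
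\[ \pi(j(F))=J(\pi(F))=J(\bar\sigma(F)). \]
So Lemma \ref{lem-copy} applies with $e=j$ and with $h$ a restriction of $\pi$. Together with Lemma \ref{lem-modify}(\ref{r-image}), it shows that $i_Q\bQ$ is defined and has a realization in $\cQ^*$ whose top map $\sigma^*$ agrees with $\pi$ on $Q^*_{j(\delta)+1}$.

Next we realize $i_P\bP$. Let $\mu$ be the distinguished cardinal of $\cP$, let $\tau$ be the tag of $\bP$, and let $\alpha=|\pi(\tau)|$. Let $\cP^-$ consist of the sets whose transitive closures have cardinality at most $|\cP_{\mu+\alpha}|$ in $\cP$. Because the realization is spare, $\cP^-\in\cP$. With the same $\mu$, it is a universe with room $\alpha$, and $H^{\cP^-}=H^\cP$. For each system attached to $\bP$, say at $\delta_l$, apply Lemma \ref{lem-modify}(\ref{r-shrink}) at $\pi(\delta_l)$. The resulting universes belong to $H^\cP$. So we have a realization of $\bP$ in $\cP^-$ with top map $\pi$ and with all maps in $\cP$.

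Apply Lemma \ref{lem-modify}(\ref{r-shrink}) to this realization, at $\pi(\gamma)$. We obtain a realization of $\bP$ in a universe $\bar\cP$ in the domain of $K$, whose top map $\bar\pi$ agrees with $\pi$ on $P_{\gamma+1}$. Let $\cP^*=K(\bar\cP)$. For $F\in P_{\gamma+1}$,
\[ \pi(k(F))=K(\pi(F))=K(\bar\pi(F)). \]
As before, it follows that $i_P\bP$ is defined and has a realization in $\cP^*$ whose top map $\pi^*$ agrees with $\pi$ on $P^*_{k(\gamma)+1}$.

It remains to see that the two realizations fit together. Since $P^*_{k(\gamma)+1}\subseteq Q^*_{j(\delta)}$, the maps $\pi^*$ and $\sigma^*$ agree on $P^*_{k(\gamma)+1}$. The range of $K$ is contained in $J(\cP_{\pi(\delta)})$, by the definition of a pair, and $J(\cP_{\pi(\delta)})\in\cQ^*$. Therefore $\cP^*\in\cQ^*$.
\end{proof}

\section{The auxiliary game}\label{sec-game}

In this section we prove Theorem \ref{thm-det}. Let $\theta$ be quasi-Woodin. For $X\subseteq V_\theta$ let $d(X)$ be the least $\delta$ as in Definition \ref{defn-quasi}. Fix a set $\cE$ which contains a $(\delta,\eta)$-pair reflecting $X$ whenever $X\subseteq V_\theta$, $\eta$ is a beth fixed point and $d(X)\le\delta<\eta<\theta$.

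Let $T$ be a tree on $\omega\times\Ord$ containing the empty node. We regard $T$ as a marked tree, where $s_a\in\omega^{<\omega}$ is the first coordinate of the node $a$. A \emph{level} is a limit ordinal $\beta$ with $\theta,d,T\in V_\beta$. For a level $\beta$ and $a\in T$, put
\[ \tp(\beta,a)=\{(\varphi,b):b\in V_\theta\text{ and }V_\beta\models\varphi[b,a,\theta,d,T]\}. \]
This is a subset of $V_\theta$. There are only set many functions from $T$ to $\wp(V_\theta)$, so we may fix levels $\nu_0$ and $\nu_1$ with $\nu_0+\omega<\nu_1$ and
\begin{equation}\label{eq-indisc}
\tp(\nu_0,a)=\tp(\nu_1,a)\quad\text{for all }a\in T.
\end{equation}

\begin{defn}
A \emph{code} is a triple $u=(s^u,\delta^u,Y^u)$ such that $s^u\in\omega^{<\omega}$, $\delta^u$ is a limit ordinal between $\omega$ and $\theta$, and $Y^u\subseteq V_{\delta^u}$. The code \emph{describes} $(\beta,a)$ if
\[ s^u=s_a,\qquad \delta^u\geq d(\tp(\beta,a))\qquad\text{and}\qquad Y^u=\tp(\beta,a)\cap V_{\delta^u}. \]
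\end{defn}

Codes belong to $V_\theta$, and every $(\beta,a)$ is described by some code. For levels $\beta<\alpha$, the relation ``$u$ describes $(\beta,a)$'' is uniformly definable in $V_\alpha$ from $\theta$, $d$ and $T$. So there are formulas $\psi$ and $\chi$ such that, for all levels $\alpha$, all $a\in T$ and all $v\in V_\theta$:
\begin{itemize}
\item $(\psi,v)\in\tp(\alpha,a)$ if and only if $v$ is a code describing $(\beta+\omega,a)$ for some level $\beta$ with $\beta+\omega<\alpha$;
\item $(\chi,v)\in\tp(\alpha+\omega,a)$ if and only if $v$ is a code describing $(\alpha,a')$ for some immediate successor $a'$ of $a$ in $T$.
\end{itemize}
We say that a code $u$ \emph{follows} a code $w$ if there is a $(\delta^w,\eta)$-pair $(j,k)\in\cE$, for some $\eta$, such that $u\in V_\eta$ and $(\chi,k(u))\in j(Y^w)$.

\begin{defn}
Call one of the players I and II \emph{Builder}, and call the other \emph{Ranker}. The game $G^*(T)$ starts from a fixed code $w_0$ describing $(\nu_0+\omega,\emptyset)$, and has rounds $n=1,2,\dots$. In round $n$:
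\begin{enumerate}
\item Player I plays $x(2n-2)\in\omega$ and player II plays $x(2n-1)\in\omega$.
\item Builder either passes, which ends the round, or plays a pair $(l,u)$. Here $l<n$, the code $w_l$ must be defined, $u$ must be a code which follows $w_l$, and $s^u$ must be an initial segment of $x\restrict 2n$.
\item If Builder played $(l,u)$, then Ranker must play a code $w_n$ with $(\psi,w_n)\in Y^u$.
\end{enumerate}
Builder wins if Ranker is ever unable to move. Ranker wins all infinite runs.
\end{defn}

The game is closed for Ranker, and so it is determined. We consider the two outcomes in turn.

\begin{lem}\label{lem-ranker}
Suppose that Ranker has a winning strategy in $G^*(T)$, and let $g\subseteq\Col(\omega,\theta)$ be generic. Then in $V[g]$, Ranker has a strategy in the game on $\omega$ all of whose plays lie outside $\p[T]$.
\end{lem}

\begin{proof}
The rules of $G^*(T)$ and all types are computed in $V$ throughout. Since $|V_\theta|=\theta$, in $V[g]$ we can list the pairs $(l,u)$ with $l<\omega$ and $u$ a code, each pair infinitely often. Ranker follows his strategy for $G^*(T)$, imagining that in round $n$ Builder plays the $n$th pair if it is legal and passes otherwise. He is never unable to move, since each finite position is in $V$.

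Suppose that the resulting play $x$ is in $\p[T]$, and let $a_0=\emptyset,a_1,a_2,\dots$ be the successive nodes of a branch witnessing this. We find indices $l_m$ and levels $\beta_0>\beta_1>\cdots$ such that $w_{l_m}$ describes $(\beta_m+\omega,a_m)$, which is absurd. Start with $l_0=0$ and $\beta_0=\nu_0$.

Given $l_m$ and $\beta_m$, put $w=w_{l_m}$ and $X=\tp(\beta_m+\omega,a_m)$. Let $u$ describe $(\beta_m,a_{m+1})$, so that $(\chi,u)\in X$. Take a beth fixed point $\eta<\theta$ with $u,w\in V_\eta$. As $\delta^w\geq d(X)$, some $(\delta^w,\eta)$-pair in $\cE$ reflects $X$, and it witnesses that $u$ follows $w$. So $(l_m,u)$ is legal in all sufficiently late rounds, and it is played in some round $n$. Ranker's answer satisfies
\[ (\psi,w_n)\in Y^u\subseteq\tp(\beta_m,a_{m+1}). \]
Hence $w_n$ describes $(\beta_{m+1}+\omega,a_{m+1})$ for some level $\beta_{m+1}<\beta_m$. Put $l_{m+1}=n$.
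\end{proof}

\begin{lem}\label{lem-builder}
Suppose that Builder has a winning strategy in $G^*(T)$. Then in $V$, Builder has a strategy in the game on $\omega$ all of whose plays lie in $\p[T]$.
\end{lem}

\begin{proof}
Let $\Sigma$ be the winning strategy. Let $U$ be the tree of positions consistent with $\Sigma$, marked by the empty sequence at every node. We count $w_0$ as part of each position. The tree $U$ is wellfounded. Choose a regular cardinal $\mu$ such that $V_{\nu_1+\omega}$, $\cE$ and $\Sigma$ belong to $H_\mu$, and let $P^0$ be the transitive collapse of a countable elementary substructure of $H_\mu$ containing all the objects fixed so far. Each model constructed below comes with an elementary embedding from $P^0$, and so has its own versions of these objects, with the properties listed above. We denote them by the same symbols.

Builder maintains a system. At the start of each round it has the following form.
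\begin{itemize}
\item[(a)] Its top $P$ has the tag $(U,q)$, where $q$ is a position of $P$ at the start of that round. The integer moves of $q$ are those made so far in the actual game.
\item[(b)] For each code $w_l$ in $q$, a system with top $N^l$ and with nothing attached to it is attached at $\delta^{w_l}$. Its tag is $(T,a_l)$, where $N^l$ satisfies ``$w_l$ describes $(\nu_0+\omega,a_l)$.''
\end{itemize}
Initially $P=N^0=P^0$, $q$ is the initial position, and $a_0=\emptyset$. All choices below are made using a fixed wellordering of the hereditarily countable sets. If an exchange is ever undefined, Builder abandons the construction and plays $0$ from then on.

In round $n$, Builder extends $q$ in $P$, using the opponent's actual integer move and using $\Sigma$ for his own moves. He copies his own integer move to the actual game. Let $q'$ be the position after step (2) of the round, and change the tag of $P$ to $(U,q')$. If $\Sigma$ has passed, the round is over. Otherwise $\Sigma$ has played a pair $(l,u)$, and we find an answer for Ranker by making two exchanges.

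\emph{First exchange.} In $P$, choose a pair $(j,k)$ witnessing that $u$ follows $w_l$. Exchange the system with the attached system whose top is $N^l$, by $(j,k,\delta^u)$. The new top is $N^*=\Ult_{\delta^{w_l}}(N^l,j)$. If its tag is $(T,a^*)$, then in $N^*$ the code $j(w_l)$ describes $(\nu_0+\omega,a^*)$. The one system attached to $N^*$ has top $P^*=\Ult_{\delta^u}(P,k)$. The position in its tag ends with the move $(l,u^*)$, where $u^*=k(u)$, and it is attached at $\delta^{u^*}$.

We have $(\chi,u^*)\in j(Y^{w_l})$, and in $N^*$ this set is contained in $\tp(\nu_0+\omega,a^*)$. So in $N^*$ we may choose an immediate successor $a$ of $a^*$ such that $u^*$ describes $(\nu_0,a)$. Change the tag of $N^*$ to $(T,a)$. Note that $s_a=s^u$ is an initial segment of the actual play.

\emph{Second exchange.} Working in $N^*$, choose a code $w$ describing $(\nu_0+\omega,a)$, and let $X=\tp(\nu_1,a)$. Then $(\psi,w)\in X$. By (\ref{eq-indisc}), the code $u^*$ describes $(\nu_1,a)$, so $\delta^{u^*}\geq d(X)$ and $Y^{u^*}=X_{\delta^{u^*}}$. Choose a $(\delta^{u^*},\eta')$-pair $(j',k')$ reflecting $X$, with $w\in V_{\eta'}$. Then
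\begin{equation}\label{eq-answer}
(\psi,k'(w))\in j'(Y^{u^*}).
\end{equation}
Exchange the current system with its attached system by $(j',k',\delta^w)$. The new top is $P'=\Ult_{\delta^{u^*}}(P^*,j')$, and the position in its tag ends with the move $(l,j'(u^*))$. By (\ref{eq-answer}), the code $w_n=k'(w)$ belongs to $P'$ and is a legal answer there. Extend the position in the tag by this answer.

The newly attached system is attached at $k'(\delta^w)=\delta^{w_n}$. Call its top $N^n$, and let $(T,a_n)$ be its tag. By elementarity, $w_n$ describes $(\nu_0+\omega,a_n)$ in $N^n$. Discard whatever is attached to $N^n$. The systems originally attached to $P$, including the one with top $N^l$, have been carried along by two images and are now attached to $P'$. In each image, the map on the top of a system attached at $\delta$ agrees with the map on the model above it on sets of rank at most $\delta$. So the two maps move the corresponding code in the same way. Thus (a) and (b) hold at the start of the next round. This completes the definition of Builder's strategy.

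Let $x$ be a play by this strategy, and suppose that $x\notin\p[T]$. We use realizations relative to $x$. The ranks of both initial tags are defined in $V$. So the initial system has a realization: both maps are the inverse of the collapse, and the universes are $H_\lambda\in H_{\lambda'}$ for sufficiently large regular $\lambda$ and $\lambda'$, with distinguished cardinal $\mu$.

Suppose that the system at the start of a round has a realization in $\cP$. Each change of tag in the round replaces a node by a proper extension whose mark is an initial segment of $x$. This lowers the rank, so it turns a realization into a spare realization. Each of the two exchanges comes immediately after such a change. Hence, by Lemma \ref{lem-exchange}, both exchanges are defined, and each replaces the universe in which the system is realized by one of its elements. Discarding attached systems does no harm. By induction, Builder never abandons the construction.

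If $\Sigma$ plays a pair in infinitely many rounds, we obtain an infinite $\in$-decreasing sequence of universes. Otherwise the top model is eventually constant, and the ranks which it assigns to the successive positions in $U$ form an infinite decreasing sequence of ordinals. Both are impossible, so $x\in\p[T]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
Let $T$ and $\tilde T$ be $\Col(\omega,\theta)$-absolutely complementing trees, each containing the empty node, and let $A=\p[T]$. Consider $G^*(T)$ with player I as Builder and $G^*(\tilde T)$ with player II as Builder. If Builder wins either game, then by Lemma \ref{lem-builder} that player wins the game with payoff $A$.

Otherwise Ranker wins both. Let $g\subseteq\Col(\omega,\theta)$ be generic. By Lemma \ref{lem-ranker}, in $V[g]$ player II has a strategy avoiding $\p[T]$ and player I has a strategy avoiding $\p[\tilde T]$. Playing them against each other produces a real of $V[g]$ in neither projection, a contradiction.
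\end{proof}

\end{document}
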